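# Mass transfer to buoyant particles and the asymptotic coarsening law in a random acceleration field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solute transport to a buoyant sphere in Stokes flow is considered when the driving acceleration (g-jitter) is Gaussian and has a finite correlation time. We first prove upper and lower bounds on the mean flux that are of the same order for every amplitude and correlation time. We then bound the error of the white noise approximation. Finally, we prove that the mass transfer coefficient has a finite, positive limit at large radius. The mean field kinetics of a dilute solid-liquid mixture therefore changes from the $t^{1/3}$ form to Wagner's $t^{1/2}$ form, whatever the correlation time. The rate constant is obtained explicitly for short correlation times, and estimates are given for Sn-rich particles in a Pb-Sn liquid.

## I. INTRODUCTION

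Coarsening experiments are flown in orbit to suppress sedimentation, but the residual acceleration of the spacecraft still moves the particles relative to the liquid. Thomson, Casademunt, Drolet and Viñals [1] modeled this acceleration as narrow band noise [2], and showed that a suspended particle diffuses with a coefficient $D_p$ proportional to the fourth power of its radius $R$. They estimated the effect on coarsening by adding $\phi^2D_p$ to the solute diffusivity $D_s$, where $\phi$ is the solid volume fraction. They concluded that the Lifshitz-Slyozov-Wagner law [3,4] must eventually be replaced by another one, which they did not determine. Doing so requires the solute flux through the flow that surrounds each particle, and this is our subject.

The flux is understood in several limits. For steady translation, boundary layer theory gives a Sherwood number proportional to the cube root of the Péclet number [5], and the resulting convective coarsening was studied by Ratke and Thieringer [6]. Asymptotic results also exist for unsteady flows with a nonzero mean [7] and for small Péclet numbers [8]. For white noise, the mean concentration obeys a closed equation, with an eddy diffusivity that vanishes as the fourth power of the distance to a no-slip wall [5,9]. A similar closure has been used for coagulation [10]. The closest rigorous work that we know is that of Flandoli, Lange and Nobili [11], who treat white noise between parallel plates. They obtain upper bounds, a quadrature for the flux, and a flow that attains the one-quarter power of the eddy diffusivity.

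None of these limits is reached as a particle grows. The thickness of its concentration layer tends to a constant, so that the correlation time stays in a fixed ratio to the diffusion time across the layer. The problem has to be treated without a closure.

Section II formulates it as an elliptic problem in the joint space of position and acceleration. Section III proves the two-sided bound (15), which holds for all amplitudes and correlation times. Section IV gives the error bound (20) for the white noise formula. Section V proves our main result, Eq. (26): the mass transfer coefficient converges as $R\to\infty$. Section VI applies it to coarsening. The use of test functions to bound transport follows the variational theory of advection-diffusion [12] and of non-reversible capacities [13], and Section IV uses the perturbed test function method [14].

## II. SOLUTE FLUX TO A RANDOMLY MOVING SPHERE

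Consider a sphere of density $\rho_p$ in an unbounded liquid of density $\rho_f$ and viscosity $\eta$. As in the coarsening analysis of Ref. [1], the motion is overdamped. The sphere moves with velocity $2R^2(\rho_p-\rho_f)\,\mathbf g(t)/9\eta$, and the liquid is in instantaneous Stokes flow. The acceleration is stationary and Gaussian, with zero mean and correlation

$$
\mathbb E\,g_i(t)g_j(0)=\delta_{ij}\,g_0^2\,\big(e^{-B|t|/\tau}\big)_{11}. \tag{1}
$$

Here $B$ is a real $J\times J$ matrix with $w\cdot Bw\ge|w|^2$, and we denote its norm by $\beta\geq1$. Narrow band noise, $g_0^2e^{-|t|/\tau}\cos\Omega t$, corresponds to

$$
B=\begin{pmatrix}1&\Omega\tau\\-\Omega\tau&1\end{pmatrix},\qquad \beta=(1+\Omega^2\tau^2)^{1/2}.
$$

Any finite sum of independent narrow bands also has the form (1).

Lengths are measured in units of $R$, and times in units of $R^2/D_s$. The Péclet number and the relaxation rate of the noise are

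$$
P=\Big(\frac R\ell\Big)^3,\qquad \lambda=\frac{R^2}{D_s\tau},\qquad\text{where}\quad \ell^3=\frac{9\eta D_s}{2|\rho_p-\rho_f|\,g_0}. \tag{2}
$$

Let $r=|x|$, $n=x/r$ and $y=r-1$. In the frame of the sphere the flow is $v=PM\xi$, where $\xi=\pm\mathbf g/g_0$ and

$$
M=f\,nn+h\,(I-nn),\qquad f=1-\frac3{2r}+\frac1{2r^3},\qquad h=1-\frac3{4r}-\frac1{4r^3}.
$$

Both $f$ and $h$ lie in $[0,1]$. With $Q=r^2f$, direct computation gives

$$
Q=y^2\Big(1+\frac1{2r}\Big),\qquad Q'=2rh,\qquad \frac yr\le h\le\frac{rf}{y},\qquad 0<\frac{f'}f\le\frac2y-\frac2r. \tag{3}
$$

The normalized concentration obeys $\partial_tc+v\cdot\nabla c=\Delta c$, with $c=1$ on the sphere and $c\to0$ at infinity. The Sherwood number $\mathrm{Sh}$ is the mean stationary flux divided by its value without flow.

We realize $\xi$ as the first member of an Ornstein-Uhlenbeck process $\zeta=(\zeta_1,\dots,\zeta_J)$, $\zeta_j\in\mathbb R^3$, with generator

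$$
\mathcal L=\lambda\sum_{j,k}B_{jk}(\nabla_j-\zeta_j)\cdot\nabla_k,\qquad \nabla_j=\partial/\partial\zeta_j .
$$

Its invariant law is the standard Gaussian. From now on, $\mathbb E$ or an overbar denotes the average over this law, and $\langle F\rangle=(4\pi)^{-1}\mathbb E\int_{r>1}F\,dx$.

The stationary concentration is the probability that a solute molecule, traced backward in time, meets the sphere. The law of $\xi$ is unchanged by reversal of time or sign. Hence the mean concentration is $\bar\theta$, where $\theta(x,\zeta)$ is the probability of hitting the sphere for the diffusion generated by $\Delta+v\cdot\nabla+\mathcal L$. The function $\theta$ is invariant under simultaneous rotations of $x$ and all the $\zeta_j$, so $\bar\theta$ is radial.

The associated bilinear form is

$$
a(\theta,\varphi)=\langle\nabla\varphi\cdot\nabla\theta\rangle+\lambda\sum_{j,k}B_{jk}\langle\nabla_j\varphi\cdot\nabla_k\theta\rangle-\langle\varphi\,v\cdot\nabla\theta\rangle. \tag{4}
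$$

Integration by parts, first in $\xi$ and then in $x$, gives

$$
-\langle\varphi\,v\cdot\nabla\theta\rangle=P\,\langle\nabla_1\theta\cdot M\nabla\varphi-\nabla_1\varphi\cdot M\nabla\theta\rangle. \tag{5}
$$

Thus $a$ is bounded and coercive in the norm

$$
\|\varphi\|^2=\Big\langle|\nabla\varphi|^2+\lambda\sum_j|\nabla_j\varphi|^2\Big\rangle .
$$

We work in the completion, under this norm, of the smooth functions of bounded support. The Lax-Milgram theorem gives a unique weak solution equal to 1 on the sphere. It coincides with the hitting probability, since both are limits of the solutions with an absorbing outer sphere.

Green's formula now shows that, for every $\varphi$ that is constant on the sphere,

$$
a(\theta,\varphi)=\mathrm{Sh}\;\varphi|_{r=1}. \tag{6}
$$

The choice $\varphi=\theta$ gives $\mathrm{Sh}\ge\|\theta\|^2$. Since $\|\bar\theta\|^2\ge1$, we have

$$
\|\theta\|^2\le \mathrm{Sh},\qquad \|\theta-\bar\theta\|^2\le \mathrm{Sh}-1. \tag{7}
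$$

In Sections III and IV, the symbols $\lesssim$ and $\asymp$ and the constants $c$, $C$ involve absolute constants only.

## III. BOUNDS FOR ARBITRARY CORRELATION TIME

We show in this section that the flux is controlled by

$$
m=\min\{P^{1/3},\,(P^2/\lambda)^{1/4}\}.
$$

Consider first a radial test function $\chi$ with $\chi(1)=1$. Equation (6) gives

$$
\mathrm{Sh}=\langle\chi'\theta_r\rangle+P\langle f\chi'\,n\cdot\nabla_1\theta\rangle
=\langle\chi'\theta_r\rangle+P\langle f\chi'\,(n\cdot\xi)(\theta-1)\rangle, \tag{8}
$$

the second form being used for $\chi$ of bounded support. Take $\chi=(1-y/\delta)_+$ with $\delta\le1$. In the layer $y<\delta$ we have $f\lesssim\delta^2$, and the integral of $(\theta-1)^2$ is $\lesssim\delta^2\,\mathrm{Sh}$ by Poincaré's inequality. The two forms of Eq. (8) then yield

$$
\mathrm{Sh}\lesssim\delta^{-1}+P^2\delta^3\min(\lambda^{-1},\delta^2).
$$

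With $\delta=\min(1,1/m)$, this is $\mathrm{Sh}\lesssim1+m$.

The lower bound is harder, because one must show that solute leaving the layer is carried away. When the direction of $\xi$ changes slowly, it leaves through a thin wake. We therefore use a test function that follows a stream tube out to a radius $r_1$, and a fixed cone beyond it.

Let $\Theta$ be the average of $\theta$ over $\zeta_2,\dots,\zeta_J$. By isotropy, it depends only on $r$, $s=|\xi|$ and $\mu=n\cdot\xi/s$. We restrict attention to $1\le s\le2$ and $\mu\ge1/2$, and use the variable $u=1-\mu^2$. Both $\nabla\Theta$ and $\nabla_1\Theta$ contain the derivative with respect to $\mu$. Equation (7) therefore implies

$$
\int_1^\infty\!dr\int_1^2\!ds\int_0^{3/4}\!du\,\big[r^2\Theta_r^2+\Lambda\,u\,\Theta_u^2\big]\lesssim \mathrm{Sh},\qquad \Lambda(r)=1+\lambda r^2. \tag{9}
$$

From Eq. (3), we also have

$$
v\cdot\nabla\Theta=Ps\mu f\,\big[\Theta_r-(Q'/Q)\,u\,\Theta_u\big].
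$$

Fix $\delta\le1$, and define $r_1=1+y_1$ by

$$
y_1\Lambda(r_1)=20\,(1+\lambda\delta^2)/\delta. \tag{10}
$$

Then $y_1>2\delta$, because $2\delta(1+9\lambda)$ is smaller than the right hand side. For $y\ge\delta$, put

$$
\alpha(r)=\frac{Q(1+\delta)}{2\,Q(\min(r,r_1))}\le\frac12 .
$$

The surface $u=\alpha(r)$ is a stream surface for $r<r_1$, and a cone for $r>r_1$.

Let $k(r)$ rise linearly from 0 at $y=\delta$ to 1 at $y=2\delta$, and be constant on either side. Let $G$ be a fixed smooth probability density with compact support in $(0,1)$. Let $S\ge0$ be a fixed smooth function with compact support in $(1,2)$, normalized so that $\varpi(ds)=\frac14sS(s)\gamma(ds)$ is a probability measure, where $\gamma$ is the law of $|\xi|$. The test function is

$$
\varphi=\frac{k(r)\,S(s)\,G(u/\alpha)}{PQ\alpha}\quad(\mu>0),\qquad \varphi=0\quad(\mu\le0).
$$

Denote by $[\,\cdot\,]_r$ the average with respect to $\varpi(ds)\,G(u/\alpha)\,du/\alpha$, and put $A(r)=[\Theta]_r$. Then $A'=[\Theta_r+(\alpha'/\alpha)u\Theta_u]_r$. For $r>r_1$, the derivative $A'$ is integrable by Eq. (9), and $A^2$ is integrable by Hardy's inequality. Hence $A(\infty)=0$. Using $|d\mu|/2=du/4\mu$, and the fact that $Q\alpha$ is constant for $r<r_1$, we find

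$$
\langle\varphi\,v\cdot\nabla\theta\rangle=-\int k'A\,dr-\int_{r_1}^\infty\frac{Q'}{Q}\,[u\Theta_u]_r\,dr. \tag{11}
$$

We estimate the three terms in turn. On the support of $k'$ we have $\alpha\ge1/12$. Integrating $\Theta_r$ from the sphere then gives

$$
\Big|\int k'A\,dr-1\Big|\lesssim(\delta\,\mathrm{Sh})^{1/2}. \tag{12}
$$

Next, the Cauchy-Schwarz inequality gives $[u\Theta_u]_r^2\lesssim\iint u\,\Theta_u^2\,ds\,du$, uniformly in $\alpha$. Since $Q'/Q\le2/y$, Eqs. (9) and (10) bound the last term of Eq. (11) by

$$
C\Big(\mathrm{Sh}\int_{y_1}^\infty\frac{dy}{y^2\Lambda}\Big)^{1/2}\lesssim\Big(\frac{\mathrm{Sh}}{y_1\Lambda(r_1)}\Big)^{1/2}\lesssim(\delta\,\mathrm{Sh})^{1/2}. \tag{13}
$$

Finally, $a(\theta,\varphi)=0$, so the left hand side of Eq. (11) is at most $\beta\,\mathrm{Sh}^{1/2}\|\varphi\|$ in magnitude. The support of $\varphi$ has solid angle $\lesssim\alpha$. On it, the radial derivative of $\varphi$ is $\lesssim1/(PQ\alpha y)$, and the derivatives with respect to $s$ and to angle are $\lesssim1/(PQ\alpha^{3/2})$. Therefore

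$$
\|\varphi\|^2\lesssim\frac1{P^2}\int_\delta^\infty\frac{\alpha r^2/y^2+\Lambda}{(Q\alpha)^2}\,dy .
$$

Now $Q\alpha\asymp\delta^2\max(1,y/y_1)^2$. The first term of the integrand is thus $\lesssim r^2/(\delta^2y^4)$, and it contributes $O(\delta^{-5})$. For the second term we use $\Lambda\le\Lambda(r_1)\max(1,y/y_1)^2$, which gives $O(\delta^{-4}y_1\Lambda(r_1))$. By Eq. (10),

$$
\|\varphi\|^2\lesssim\frac{1+\lambda\delta^2}{P^2\delta^5}. \tag{14}
$$

Equations (11)–(14) combine to give, for every $\delta\le1$,

$$
\frac1{\mathrm{Sh}}\lesssim\delta+\frac{\beta^2(1+\lambda\delta^2)}{P^2\delta^5}.
$$

If $m\ge\sqrt\beta$, the choice $\delta=\sqrt\beta/m$ makes the right hand side at most $3\delta$. Otherwise we use $\mathrm{Sh}\ge1$. We have proved that, for all $P$, $\lambda$ and $B$,

$$
\boxed{\;c\,\big(1+\beta^{-1/2}m\big)\le \mathrm{Sh}\le C\,(1+m).\;} \tag{15}
$$

For a given spectral shape, this fixes the order of the flux in the whole parameter plane. The one-third power holds for $\lambda\lesssim P^{2/3}$, and the one-quarter power for $P^{2/3}\lesssim\lambda\lesssim P^2$. By Eq. (2), a growing particle moves along $\lambda\propto P^{2/3}$, parallel to the boundary between these regimes.

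## IV. ACCURACY OF THE WHITE NOISE APPROXIMATION

Let $D=g_0^2\tau(B^{-1})_{11}$ be the integral of the correlation function over positive times. The diffusion coefficient of the particle is $D_p=[2R^2(\rho_p-\rho_f)/9\eta]^2D$, and we set

$$
\kappa=D_p/D_s=P^2(B^{-1})_{11}/\lambda .
$$

For white noise, the radial eddy diffusivity is $\kappa f^2$. The spherical counterpart of the quadrature in Ref. [11] is then

$$
\mathrm{Sh}_0(\kappa)=\Big(\int_1^\infty\psi\,dr\Big)^{-1},\qquad \psi=\frac1{r^2(1+\kappa f^2)}. \tag{16}
$$

Using $\int_1^\infty f^2r^{-2}dr=33/140$ and $f\simeq3y^2/2$ near the wall, we find

$$
\mathrm{Sh}_0\simeq1+\frac{33}{140}\,\kappa\quad(\kappa\to0),\qquad \mathrm{Sh}_0\simeq\frac{2\sqrt3}{\pi}\,\kappa^{1/4}\quad(\kappa\to\infty). \tag{17}
$$

In particular, $\mathrm{Sh}_0-1\asymp\min(\kappa,\kappa^{1/4})$. The first form of Eq. (8) and the Cauchy-Schwarz inequality give $\mathrm{Sh}\le\int\chi'^2(1+P^2f^2/\lambda)\,r^2dr$. Minimizing over $\chi$, we obtain

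$$
\mathrm{Sh}\le \mathrm{Sh}_0(P^2/\lambda). \tag{18}
$$

To compare $\mathrm{Sh}$ with $\mathrm{Sh}_0(\kappa)$, let $b$ solve $B^{\mathsf T}b=(1,0,\dots,0)$. Then $\beta^{-2}\le|b|^2\le b\cdot Bb=b_1=(B^{-1})_{11}$. It follows that $P^2/\lambda\le\beta^2\kappa$, and that each component of $\Phi=(P/\lambda)\sum_jb_j\zeta_j$ has variance at most $\kappa/\lambda$.

For any bounded Lipschitz function $k(r)$, take

$$
\varphi=\int_r^\infty k\psi\,dr'+\varphi_1,\qquad \varphi_1=p\,n\cdot\Phi,\qquad p=kf\psi .
$$

By Eqs. (4) and (5), the radial part contributes $-\langle k\psi\theta_r\rangle-P\langle p\,n\cdot\nabla_1\theta\rangle$ to $a(\theta,\varphi)$. The part $\varphi_1$ contributes

$$
\langle\nabla\theta\cdot\nabla\varphi_1\rangle+P\langle p\,n\cdot\nabla_1\theta\rangle+P\langle\nabla_1\theta\cdot M\nabla\varphi_1\rangle-\kappa\langle pf\theta_r\rangle .
$$

Two terms cancel, and Eq. (6) becomes the exact identity

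$$
\int_1^\infty k\,(\mathrm{Sh}\,\psi+\bar\theta')\,dr=\langle\nabla\theta\cdot\nabla\varphi_1\rangle+P\langle\nabla_1\theta\cdot M\nabla\varphi_1\rangle .
$$

On the right we may replace $\theta$ by $\theta-\bar\theta$, because $\varphi_1$ has zero mean. Equation (3) gives $h/r\le f/y$ and $|(f\psi)'|\le2f\psi/y$. Hence

$$
\mathbb E\Big[|\nabla\varphi_1|^2+\frac{P^2}\lambda|M\nabla\varphi_1|^2\Big]\le\frac{\beta^2\kappa}\lambda(1+\kappa f^2)\Big(p'^2+\frac{2p^2}{y^2}\Big),
$$

with $p'^2\le f^2\psi^2(2k'^2+8k^2/y^2)$. Together with Eq. (7), this yields

$$
\Big|\int_1^\infty k\,(\mathrm{Sh}\,\psi+\bar\theta')\,dr\Big|^2\le\frac{10\beta^2(\mathrm{Sh}-1)}\lambda\int_1^\infty\kappa f^2\psi\Big(k'^2+\frac{k^2}{y^2}\Big)dr. \tag{19}
$$

Two choices of $k$ are useful. For $k=1$, the left hand side is $|\mathrm{Sh}/\mathrm{Sh}_0-1|^2$. The integral on the right is $\lesssim\kappa$ because $\psi\le r^{-2}$, and it is $\lesssim\kappa^{1/4}$ because $f\le3y^2/2$. Equation (18) also gives $\mathrm{Sh}-1\lesssim\beta^2(\mathrm{Sh}_0-1)$. Therefore, for all parameter values,

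$$
\boxed{\;|\mathrm{Sh}-\mathrm{Sh}_0|\le C\beta^2\lambda^{-1/2}\,\mathrm{Sh}_0\,(\mathrm{Sh}_0-1).\;} \tag{20}
$$

At fixed $\beta$, the relative error in the enhancement $\mathrm{Sh}-1$ is thus bounded by a constant times the ratio of $(D_s\tau)^{1/2}$ to the layer thickness $R/\mathrm{Sh}_0$.

The second choice is $k=\int_1^r\varrho\,r'^2dr'$, with $\varrho$ radial, bounded and of bounded support. Put $\chi_0=\int_r^\infty\psi\,dr'$. Integration by parts turns the left hand side of Eq. (19) into $\langle\varrho(\bar\theta-\mathrm{Sh}\,\chi_0)\rangle^2$. On the right, $\kappa f^2\psi\le r^{-2}$ and $\int k'^2r^{-2}dr=\langle\varrho^2\rangle$. Since $|k|/r\le\int_1^r|k'|\,dr'/r'$, Hardy's inequality gives $\int k^2(ry)^{-2}dr\le4\langle\varrho^2\rangle$.

By duality, $\langle(\bar\theta-\mathrm{Sh}\,\chi_0)^2\rangle\le50\beta^2\mathrm{Sh}/\lambda$. The Gaussian Poincaré inequality gives $\langle(\theta-\bar\theta)^2\rangle\le \mathrm{Sh}/\lambda$. Hence

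$$
\langle(\theta-\mathrm{Sh}\,\chi_0)^2\rangle\le51\beta^2\,\mathrm{Sh}/\lambda. \tag{21}
$$

## V. MASS TRANSFER TO LARGE PARTICLES

We now fix the liquid and the noise, and let $N=R/\ell\to\infty$. Then $P=N^3$ and $\lambda=\lambda_0N^2$, with $\lambda_0=\ell^2/D_s\tau$. Constants in this section may depend on $\lambda_0$ and $B$. Equation (15) gives $\mathrm{Sh}\asymp N$, and we shall prove that $\mathrm{Sh}/N$ converges.

Measure time in units of $\ell^2/D_s$, so that the law of $\zeta(t)$ is independent of $N$. The diffusion that defines $\theta=\theta_N$ is

$$
dx=NM\xi\,dt+(\sqrt2/N)\,dW, \tag{22}
$$

where $W$ is a Brownian motion. We use the same $\zeta$ and $W$ for all $N$. In the variables $Y=Ny$ and $n$, the coefficients converge locally uniformly, with their derivatives, to those of

$$
dY=\tfrac32Y^2\,n\cdot\xi\,dt+\sqrt2\,n\cdot dW,\qquad dn=\tfrac32Y\,(I-nn)\,\xi\,dt. \tag{23}
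$$

Fix a starting point $(Y,n,\zeta)$ with $Y>0$ and $\xi\ne0$. The solution of Eq. (23) may explode, $Y\to\infty$, at a time $t_*\le\infty$. By continuous dependence on the coefficients, the solutions of Eq. (22) converge to it in probability, uniformly on compact time intervals before $t_*$.

Let $\theta_\infty$ be the probability that Eq. (23) reaches $Y=0$ before $t_*$. Continue the coefficients smoothly to slightly negative $Y$. A path that reaches $Y=0$ crosses it at once, so

$$
\liminf_{N\to\infty}\theta_N\ge\theta_\infty .
$$

For the opposite inequality we must show that a molecule ejected from the layer does not come back. Early and late returns are treated separately.

Consider first returns before a fixed time $T$, and let $\theta_N^T$ be the probability of hitting the sphere by then. We claim that

$$
\limsup_{N\to\infty}\theta_N^T\le\theta_\infty. \tag{24}
$$

It suffices to consider limit paths that do not hit the wall and explode at $t_*\le T$. Introduce $Z_N=Nq(r)\,n$, with $q=Q^{1/2}$. The relation $Q'=2rh$ implies that the Jacobian of $q(r)n$, multiplied by $M$, equals $fq'I$. The Jacobian and the Laplacian of $q(r)n$ are bounded. Itô's formula therefore gives, up to the hitting time,

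$$
dZ_N=\sigma_N\,\xi\,dt+d\mathcal M_N,\qquad \sigma_N=N^2fq'\ge c\min(|Z_N|^2,N^2).
$$

Here $\mathcal M_N$ is a martingale with bounded diffusion coefficients plus a drift of order $1/N$. Thus $\sup_{t\le T+1}|\mathcal M_N|\le H$ with probability as close to one as desired, for some $H$ independent of $N$. The limit $Z=\sqrt{3/2}\,Yn$ obeys an equation of the same form, with $\sigma=\sqrt{3/2}\,|Z|^2$.

Almost surely $\xi(t)$ never vanishes, since its law on finite intervals is absolutely continuous with respect to that of a three dimensional Brownian motion. Put $e=\xi(t_*)/|\xi(t_*)|$. There are random $s_0>0$ and $t_0\in(0,\min(1,t_*))$ such that $\xi\cdot e\ge s_0$ for $|t-t_*|\le t_0$. Explosion requires $\int^{t_*}\sigma\,dt=\infty$, and hence $Z\cdot e\to+\infty$ as $t\uparrow t_*$.

Given $\epsilon<t_0/2$, put $w_0=1/(cs_0\epsilon)$, and choose $t_1\in(t_*-\epsilon,t_*)$ with $Z(t_1)\cdot e>w_0+2H$. With probability tending to one, $Z_N$ has not hit the wall by $t_1$ and satisfies the same inequality. Then $w=Z_N\cdot e$ obeys

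$$
w(t)\ge w_0+cs_0\int_{t_1}^t\min(w^2,N^2)\,dt',\qquad t_1\le t\le t_*+t_0 .
$$

By comparison with the corresponding differential equation, $w$ stays positive, reaches $N$ by the time $t_*+\epsilon$, and is then at least $cs_0N^2(t-t_*-\epsilon)$. Thus the sphere is not hit before $t_*+t_0$, and $r\gtrsim s_0\epsilon N$ on $[t_*+2\epsilon,\,t_*+t_0]$.

Now let $X(t)=\int_{t_*}^t\xi\,dt'$. Since $|M|\le1$ and $|M-I|\lesssim1/r$, Eq. (22) gives

$$
|x(t)/N-X(t)|\le5\epsilon\sup_{t'\le T+1}|\xi(t')|+o(1)
$$

for $t_*+2\epsilon\le t\le T$, as long as $r\ge\sqrt N$.

The curve $X$ almost surely does not return to the origin. Indeed, conditionally on the past at the stopping time $t_*$, its values are Gaussian, with bounded density on any compact interval of later times. If $|\xi|$ is bounded by a given constant, a zero of $X$ forces $|X|=O(d)$ at one of the $O(1/d)$ points of a grid of spacing $d$. This has probability $O(d^2)$, and $d$ is arbitrary.

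Consequently $|X|$ has a positive minimum on $[t_*+t_0,T]$, independent of $\epsilon$. For small $\epsilon$ and large $N$, the radius $r$ cannot fall to $\sqrt N$ on this interval. This proves Eq. (24).

Late returns are excluded by an argument of Nash's type [15]. Start from the density $\rho_0=N(1+|\xi|)\mathbf 1_{Y<1}$, for which $\langle\rho_0\rangle\lesssim1$ and $\langle\rho_0^2\rangle\lesssim N$. Let $\rho_t$ be its evolution with absorption at the sphere. Then $\langle\rho_t\rangle\lesssim1$ and

$$
\frac d{dt}\langle\rho_t^2\rangle=-\frac2{N^2}\,a(\rho_t,\rho_t)\le-\frac2{N^2}\|\rho_t\|^2 .
$$

For $T\ge1$ there is therefore a time $t\le T$ with $\|\rho_t\|^2\lesssim N^3/T$. At that time, the Gaussian Poincaré inequality gives $\langle(\rho_t-\bar\rho_t)^2\rangle\lesssim N/T$. The radial function $\bar\rho_t$ vanishes at $r=1$, so

$$
\sup\bar\rho_t^{\,3/2}\le\tfrac32\int\bar\rho_t^{1/2}|\bar\rho_t'|\,dr\le\tfrac32\langle\rho_t\rangle^{1/2}\|\rho_t\| .
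$$

These two estimates give $\langle\rho_t^2\rangle\lesssim NT^{-1/3}$.

Let $1\le L\le N$. In the region $Y<L$, whose volume is $\lesssim L/N$, we use $\theta_N\le1$. In the region $Y>L$ we use Eq. (21), whose right hand side is $O(1/N)$. There $\mathrm{Sh}\,\chi_0\lesssim L^{-3}$, because $\kappa\asymp N^4$ and $\psi\le r^2/\kappa y^4$. The Markov property then yields

$$
\langle\rho_0(\theta_N-\theta_N^T)\rangle=\langle\rho_T\theta_N\rangle\le\langle\rho_t\theta_N\rangle\lesssim L^{-3}+L^{1/2}T^{-1/6}. \tag{25}
$$

Let $N$, $T$ and $L$ tend to infinity in this order. Equations (24) and (25), with the lower bound on $\theta_N$ and dominated convergence, show that $\theta_N\to\theta_\infty$ in $L^1$ on $Y<1$, with weight $1+|\xi|$.

Finally, take $\varphi=\omega(Y)$ in Eq. (6), where $\omega$ is smooth, equals 1 near $Y=0$, and vanishes for $Y\ge1$. This gives $\mathrm{Sh}=\langle\theta_N(-\Delta\varphi+v\cdot\nabla\varphi)\rangle$, and we can now pass to the limit. The mass transfer coefficient $\mathcal K(R)=D_s\mathrm{Sh}/R$ satisfies

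$$
\boxed{\;\lim_{R\to\infty}\mathcal K(R)=K=\frac{D_s}{\ell}\;\mathbb E\int_0^1\!dY\!\int\!\frac{dn}{4\pi}\,\theta_\infty\Big(\tfrac32Y^2\,n\cdot\xi\,\omega'-\omega''\Big).\;} \tag{26}
$$

Equation (15) shows that $K$ is positive and finite for every correlation time. With absolute constants,

$$
\frac c{\sqrt\beta}\le\frac{K\ell/D_s}{\min\{1,(D_s\tau/\ell^2)^{1/4}\}}\le C. \tag{27}
$$

Equations (17) and (20) give its value for short correlation times:

$$
K=K_0\Big[1+O\big(\beta^2K_0\sqrt{\tau/D_s}\big)\Big],\qquad K_0=\frac{2\sqrt6}{3\pi}\Big(\frac{|\rho_p-\rho_f|}\eta\Big)^{1/2}D^{1/4}D_s^{3/4}. \tag{28}
$$

## VI. COARSENING OF A DILUTE MIXTURE

We apply these results within the usual mean field description [3,4]. It assumes $\phi\to0$, no contact between particles, and growth slow enough that each particle responds to its mean flux. The radii then obey

$$
\frac{dR}{dt}=l_c\,\mathcal K(R)\Big(\frac1{R_c}-\frac1R\Big). \tag{29}
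$$

Here $l_c$ is the capillary length, including the usual ratio of concentrations, and $R_c(t)$ is fixed by conservation of the solid volume. For small particles $\mathcal K\simeq D_s/R$, and the classical solution is $R_{av}^3=\frac49l_cD_st$.

Now rescale radii by a factor $\nu$ and time by $\nu^2$. Equation (29) keeps its form, with $\mathcal K(R)$ replaced by $\mathcal K(\nu R)$. By Eq. (26), its limit as $\nu\to\infty$ is

$$
\frac{dR}{dt}=l_cK\Big(\frac1{R_c}-\frac1R\Big).
$$

This is Wagner's equation for interface controlled coarsening [4], although the interface here is in local equilibrium. The constant resistance comes from the layer of liquid next to the solid, which the flow cannot stir. The similarity solutions of this equation have growth exponent $1/2$. The classical one is

$$
R_{av}^2=\frac{32}{81}\,l_cK\,t,\qquad R_{av}=\frac89R_c, \tag{30}
$$

with size distribution $24z(2-z)^{-5}\exp[-3z/(2-z)]$ for $z=R/R_c<2$. The statistics of the acceleration enter only through $K$. The change from the cubic law occurs at radii of order $D_s/K$. As in the absence of flow, convergence to the classical profile depends on the tail of the initial distribution [16], and we do not address that question.

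For numerical estimates we use the Pb-Sn parameters of Ref. [1]: $\rho_p=7.088$ g/cm³, $\rho_f=8.074$ g/cm³, $\eta/\rho_f=2.48\times10^{-3}$ cm²/s and $D_s=5.6\times10^{-6}$ cm²/s. We retain the broadband background measured there, $D=8.61\times10^{-4}$ cm²/s³, and represent it by $J=1$, $B=1$ and $\tau=1/250$ s.

At $R=70\ \mu$m we find $\kappa=4.4\times10^{-5}$ and $\mathrm{Sh}_0-1=1.0\times10^{-5}$. By Eq. (18), this is also an upper bound on the actual enhancement in the model. It exceeds the estimate $\phi^2\kappa$ of Ref. [1] by the factor $33/(140\phi^2)$, since it does not vanish with the volume fraction. It nevertheless supports the conclusion reached there that the five hour experiment is unaffected. For the asymptotic regime, Eq. (28) gives $K_0=7.2\times10^{-5}$ cm/s, with $K_0\sqrt{\tau/D_s}=2\times10^{-3}$. The crossover radius is $D_s/K_0\simeq0.8$ mm.

The limit $R\to\infty$ has been taken within the Stokesian model. That model presumes a small Reynolds number, $P\ll\eta/\rho_fD_s$, and a viscous time $\rho_fR^2/\eta$ short compared with $\tau/\beta$. In a real liquid, Eq. (30) is therefore an intermediate asymptotic law, whose range widens with the Schmidt number. The condition on the viscous time is not met by the high frequencies of the Pb-Sn background, so the figures above should be read as estimates. Collisions and collective flows at finite $\phi$ are also outside the analysis, as is strictly monochromatic forcing.

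In summary, g-jitter increases the flux to a particle already at zero volume fraction, by a factor whose order is given by Eq. (15) for every amplitude and correlation time. Although the particle diffusivity grows as $R^4$, the Sherwood number grows only linearly in $R$. The growth law left undetermined in Ref. [1] is, for a dilute mixture in Stokes flow, Wagner's square root law, with the rate constant given by Eqs. (26)–(28).
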